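# A one-page proof of the Bögli–Štampach theorem on the failure of Lieb–Thirring inequalities for complex potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bögli and Štampach proved that three natural Lieb–Thirring inequalities fail for Schrödinger operators with complex potentials on $\mathbb Z$ and on $\mathbb R$. We derive all three results, for their full ranges of exponents, from one lower bound. Its proof consists of a matching condition, a fixed point and a Riemann sum. An additional section extends the method to $\mathbb R^d$ without using asymptotic expansions of Bessel functions.

## 1. The theorem

We treat two settings together.

| space | operator $H_V$ | symbol $E(t)$ | interval $I$ | essential spectrum $\Sigma$ |
|---|---|---|---|---|
| $\ell^2(\mathbb Z)$ | $u(x+1)+u(x-1)+V(x)u(x)$ | $2\cos t$ | $(0,\pi)$ | $[-2,2]$ |
| $L^2(\mathbb R)$ | $-u''+Vu$ | $t^2$ | $(0,\infty)$ | $[0,\infty)$ |

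For a function $F:\mathbb C\setminus\Sigma\to[0,\infty)$ put
$$
S_p(F)=\sup_{0<\|V\|_p<\infty}\ \frac1{\|V\|_p^p}\sum_{\lambda\in\sigma_d(H_V)}F(\lambda),
$$
where $V$ is complex-valued and $\sigma_d$ denotes the discrete spectrum. For $p=0$, read $\|V\|_p^p$ as the size of the support of $V$.

**Theorem 1** (Bögli–Štampach [1]). *One has $S_p(F)=\infty$ in each of the following cases.*

- **(a)** *On $\mathbb Z$, for $F(\lambda)=\operatorname{dist}(\lambda,\Sigma)^\omega$, with $p\ge0$ and $\omega<p$.*
- **(b)** *On $\mathbb Z$, for $F(\lambda)=\operatorname{dist}(\lambda,\Sigma)^p\,|\lambda^2-4|^{-\sigma}$, with $p\ge1$ and $\sigma\ge\frac12$.*
- **(c)** *On $\mathbb R$, for $F(\lambda)=\operatorname{dist}(\lambda,\Sigma)^p\,|\lambda|^{-\sigma}$, with $p\ge1$ and $\sigma\ge\frac12$.*

These are the three main theorems of [1]. Part (a) proves a conjecture of Hansmann and Katriel [2], and (b) answers a question from the same paper. Part (c) answers a question of Demuth, Hansmann and Katriel [3] in dimension one.

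### Previous proofs

The proofs listed here, like ours, use the imaginary rectangular barrier of [1].

- **Bögli and Štampach [1].** On $\mathbb Z$, they compute a Birman–Schwinger determinant using Chebyshev polynomials. They tie the height of the barrier to its width $n$ by $h=n^{-2/3}$, expand the roots asymptotically, and check by a further expansion that these roots give eigenvalues. On $\mathbb R$, a separate asymptotic analysis follows eigenvalues in an energy window that moves to infinity relative to the height.
- **Golinskii and Stepanenko [4].** For the potential $i\gamma\mathbf 1_{[0,R]}$ on the half-line and large $R$, they prove $\sum\operatorname{dist}(\lambda,\Sigma)|\lambda|^{-1/2}\ge\gamma R\log R/(16\pi)$. This gives (c) for $p=1$, $\sigma=\frac12$. They rewrite the eigenvalue condition as a family of fixed point equations, solve these by contraction, and estimate the individual solutions. They do not treat the lattice.
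- **Later extensions.** Bögli [5] proved a weighted version of (c). Bögli, Petpradittha and Štampach [6] settled the question of [3] in dimensions $d\ge2$, using uniform asymptotics of Bessel functions. Bögli and Petpradittha [7] obtained weighted versions on $\mathbb R^d$ and for Jacobi operators, with rates of divergence.

### What is new

The new contribution is the proof. The example comes from [1], and the idea of a fixed point equation appears in [4]. It is also known that eigenvalues of long barriers approximate the shifted essential spectrum [8].

The simplification is to **fix both the height and a compact energy window, and let the width tend to infinity first**. This has three effects.

1. The eigenvalue condition becomes $e^{2iN\theta}=R(\theta)$ with a fixed function $R$ on a fixed compact set. We need to know only that $R$ is holomorphic and has no zeros. No asymptotic expansion or explicit estimate is required.
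2. The window lies in the upper half-plane, so every root is automatically an eigenvalue. There are no spurious roots to exclude.
3. One argument covers $\mathbb Z$, $\mathbb R$ and every continuous weight $F$.

The method gives no rate of divergence. Rates are not part of Theorem 1; for them see [1, 4, 7].

Apart from the contraction principle and elementary complex analysis, Section 2 uses one standard fact: if $V$ is bounded and compactly supported, every eigenvalue of $H_V$ outside $\Sigma$ belongs to $\sigma_d(H_V)$ (Weyl's theorem). The eigenvalues constructed there are distinct, so Theorem 1 holds whether or not multiplicities are counted.

## 2. The proof

**Proposition 2.** *Fix $h>0$ and let $V_N=ih\mathbf 1_{[-N,N]}$ for $N\in\mathbb N$. In both settings, every continuous $F:\mathbb C\setminus\Sigma\to[0,\infty)$ satisfies*
$$
\liminf_{N\to\infty}\frac1N\sum_{\lambda\in\sigma_d(H_{V_N})}F(\lambda)\ \ge\ \frac1\pi\int_I F\big(E(t)+ih\big)\,dt .
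$$

*Proof.* Fix a compact interval $[a,b]\subset I$ and put
$$
\lambda(\theta)=E(\theta)+ih,\qquad Q=\{\theta\in\mathbb C:\operatorname{dist}(\theta,[a,b])\le\delta\}.
$$
Choose $\delta\in(0,1)$ so small that $\operatorname{Re}\theta\in I$ and $\operatorname{Im}\lambda(\theta)>0$ on $Q$. The first condition makes $\lambda(\cdot)$ injective on $Q$.

**Step 1: matching.** Let $\theta\in Q$ and set $u(x)=\cos\theta x$ for $|x|\le N$.

On $\mathbb R$, write $\lambda(\theta)=k^2$ with $\operatorname{Im}k>0$, and set $u(x)=\cos(N\theta)\,e^{ik(|x|-N)}$ for $|x|\ge N$. Then $u$ is an eigenfunction for $\lambda(\theta)$ if $u'$ is continuous at $\pm N$. This says $-\theta\sin N\theta=ik\cos N\theta$, that is,
$$
e^{2iN\theta}=R(\theta):=\frac{\theta+k}{\theta-k}.
$$

On $\mathbb Z$, write $\lambda(\theta)=z+z^{-1}$ with $0<|z|<1$, and set $u(x)=\cos(N\theta)\,z^{|x|-N}$ for $|x|\ge N$. Then $u$ is an eigenfunction for $\lambda(\theta)$ if the eigenvalue equation holds at $\pm N$. This says $\cos(N+1)\theta=z\cos N\theta$, that is,
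$$
e^{2iN\theta}=R(\theta):=\frac{z-e^{-i\theta}}{e^{i\theta}-z}.
$$

The product of the numerator and the denominator of $R$ is $-ih$ in the first case and $-ihz$ in the second, so neither vanishes. Moreover, $k$ and $z$ are holomorphic functions of $\lambda$ in the upper half-plane. Thus $R$ is holomorphic and zero-free on a convex neighbourhood of $Q$. Hence $R=e^{2ig}$ there, with $g$ holomorphic and independent of $N$.

**Step 2: a fixed point.** Let $M=\max_Q(|g|+|g'|)$ and $N>M/\delta$. For each $t$ in the grid $T_N=[a,b]\cap\frac\pi N\mathbb Z$, the map
$$
\theta\mapsto t+g(\theta)/N
$$
is a contraction of the convex set $Q$ into itself. Its fixed point $\theta_t$ satisfies
$$
|\theta_t-t|\le M/N,\qquad e^{2iN\theta_t}=e^{2iNt}e^{2ig(\theta_t)}=R(\theta_t).
$$
By Step 1, $\lambda(\theta_t)\in\sigma_d(H_{V_N})$. These eigenvalues are distinct, because $\lambda(\cdot)$ is injective and $t=\theta_t-g(\theta_t)/N$.

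**Step 3: a Riemann sum.** Since $F\ge0$ and $F\circ\lambda$ is uniformly continuous on $Q$,
$$
\frac1N\sum_{\lambda\in\sigma_d(H_{V_N})}F(\lambda)\ \ge\ \frac1N\sum_{t\in T_N}F(\lambda(\theta_t))\ \xrightarrow[N\to\infty]{}\ \frac1\pi\int_a^bF(\lambda(t))\,dt .
$$
Now let $[a,b]$ increase to $I$. ∎

**Proof of Theorem 1.** We have $\|V_N\|_p^p\le(2N+1)h^p$. Proposition 2 therefore gives
$$
S_p(F)\ \ge\ \frac1{2\pi h^p}\int_IF\big(E(t)+ih\big)\,dt\qquad\text{for every }h>0 .
$$
Note that $\operatorname{dist}(E(t)+ih,\Sigma)=h$. Let $h\to0$, using Fatou's lemma in (b) and (c):
$$
\begin{aligned}
\text{(a)}\quad 2\pi S_p(F)&\ge\lim_{h\to0}\pi h^{\omega-p}=\infty,\\[2pt]
\text{(b)}\quad 2\pi S_p(F)&\ge\liminf_{h\to0}\int_0^\pi\frac{dt}{|(2\cos t+ih)^2-4|^\sigma}\ge\int_0^\pi\frac{dt}{(2\sin t)^{2\sigma}}=\infty,\\[2pt]
\text{(c)}\quad 2\pi S_p(F)&\ge\liminf_{h\to0}\int_0^\infty\frac{dt}{|t^2+ih|^\sigma}\ge\int_0^\infty\frac{dt}{t^{2\sigma}}=\infty .
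\end{aligned}
$$
The last two integrals diverge at $t=0$ because $2\sigma\ge1$. ∎

## 3. Addendum: every dimension

The proof of Theorem 1 is complete, and this section is not needed for it. Here we show that the same order of limits also gives the qualitative counterexamples on $\mathbb R^d$ from [5, 6, 7]. Let $H_V=-\Delta+V$ on $L^2(\mathbb R^d)$. Eigenvalues are now counted with multiplicity; geometric multiplicity suffices.

**Proposition 3.** *Let $d\ge2$, $h>0$ and $V_N=ih\mathbf 1_{\{|x|\le N\}}$. Every continuous $F:\mathbb C\setminus[0,\infty)\to[0,\infty)$ satisfies*
$$
\liminf_{N\to\infty}\frac1{N^d}\sum_{\lambda\in\sigma_d(H_{V_N})}F(\lambda)\ \ge\ \frac1{8^d(d-1)!}\int_0^\infty F(t^2+ih)\,t^{d-1}\,dt .
$$

*Proof.* **Step 1: matching.** For an integer $\ell\ge1$, put $\nu=\ell+\frac d2-1$ and $q=\nu^2-\frac14$. The function $y(s)=\sqrt s\,J_\nu(s)$ is holomorphic for $\operatorname{Re}s>0$, is real for $s>0$, and solves
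$$
y''+(1-q/s^2)\,y=0 .
$$
Let $Y$ be a spherical harmonic of degree $\ell$, let $r=|x|$, and let $\operatorname{Re}\theta>0$. Then $r^{-(d-1)/2}y(\theta r)Y(x/r)$ is a smooth solution of $-\Delta\psi=\theta^2\psi$ on $\mathbb R^d$.

For the exterior, put $W(\rho)=q/(N+\rho)^2$ for $\rho\ge0$. Let $A=-d^2/d\rho^2+W$ be the self-adjoint Dirichlet operator on $L^2(0,\infty)$. For $\operatorname{Im}\lambda>0$, define $k=\sqrt{\lambda-W(0)}$ with $\operatorname{Im}k>0$, and
$$
f=(W-W(0))e^{ik\rho},\qquad \eta=(A-\lambda)^{-1}f,\qquad \phi=e^{ik\rho}-\eta .
$$
Then $\phi\in H^2(0,\infty)$ solves $-\phi''+W\phi=\lambda\phi$ with $\phi(0)=1$. The function $m(\lambda)=\phi'(0)$ is holomorphic.

Suppose that $\lambda=\theta^2+ih$ has positive imaginary part and that
$$
\theta\,y'(N\theta)=m(\lambda)\,y(N\theta).\tag{1}
$$
Then $y(\theta r)$ for $r\le N$ and $y(N\theta)\phi(r-N)$ for $r\ge N$ join to a $C^1$ function $u$. Hence $r^{-(d-1)/2}u(r)Y(x/r)$ is an eigenfunction for $\lambda$, for each nonzero $Y$ of degree $\ell$. These harmonics form a space of dimension at least $\binom{\ell+d-2}{d-2}\ge\ell^{d-2}/(d-2)!$.

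**Step 2: roots.** Fix $0<a<b$. Call a pair of integers $(j,\ell)$ *admissible* if $aN\le8j\le bN$ and $1\le\ell\le j$. For large $N$, admissible pairs have $\nu\le4j$, so $1-q/s^2\ge\frac34$ for $s\ge8j$. Since $2\pi/\sqrt3<4$, Sturm comparison gives a zero of $y$ in $[8j,8j+4]$. Choose one and call it $s$.

*Claim. There is $K$ such that, for all $N\ge K$ and all admissible pairs, (1) has a solution $\theta=(s+w)/N$ with $|\operatorname{Re}w|<2$ and $|w|\le K$.*

Suppose not, and take a sequence of counterexamples with $K\to\infty$, so that $N\to\infty$. Along a subsequence, $s/N\to t\in[a,b]$ and $1-q/s^2\to\kappa^2$ with $\kappa\in[\sqrt3/2,1]$. Regard $\theta=(s+w)/N$ and $\lambda=\theta^2+ih$ as functions of $w$. All the limits below are locally uniform in $w\in\mathbb C$.

The function $v(w)=y(s+w)/y'(s)$ solves
$$
v''+\big(1-q/(s+w)^2\big)v=0,\qquad v(0)=0,\quad v'(0)=1 .
$$
The coefficient tends to $\kappa^2$. By continuous dependence, $v\to\kappa^{-1}\sin\kappa w$ and $v'\to\cos\kappa w$.

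Next, $\lambda\to t^2+ih$ and $W(0)\to t^2(1-\kappa^2)$. Thus $k\to k_0=\sqrt{\kappa^2t^2+ih}$, where $\operatorname{Im}k_0>0$. We have $0\le W\le b^2$ and $|W(\rho)-W(0)|\le2b^2\rho/N$, so $\|f\|_2\to0$. Since $\|\eta\|_2\le\|f\|_2/\operatorname{Im}\lambda$ and $\eta''=(W-\lambda)\eta-f$, we get $\eta\to0$ in $H^2$. Therefore $m(\lambda)=ik-\eta'(0)\to ik_0$.

Combining these limits,
$$
\theta\,v'(w)-m(\lambda)v(w)\ \longrightarrow\ t\cos\kappa w-ik_0\kappa^{-1}\sin\kappa w .
$$
The limit vanishes exactly when
$$
e^{2i\kappa w}=\frac{k_0+\kappa t}{k_0-\kappa t}.
$$
The right side is finite and nonzero because $k_0^2-\kappa^2t^2=ih$. The zeros thus form an arithmetic progression with real step $\pi/\kappa<4$, and one of them has $|\operatorname{Re}w|<2$. By Hurwitz's theorem, (1) eventually has solutions whose $w$ converges to this zero. This contradiction proves the claim.

**Step 3: a Riemann sum.** Each admissible pair now gives an eigenvalue
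$$
\lambda_{j,\ell}=(8j/N)^2+ih+O(1/N),
$$
with a uniform error. For fixed $\ell$ these eigenvalues are distinct, since $\operatorname{Re}N\theta\in(8j-2,8j+6)$. Eigenfunctions with different $\ell$ are orthogonal. Also $\sum_{\ell=1}^j\ell^{d-2}/(d-2)!\ge j^{d-1}/(d-1)!$. Hence
$$
\frac1{N^d}\sum_{\lambda\in\sigma_d(H_{V_N})}F(\lambda)\ \ge\ \frac1{N^d}\sum_{aN\le8j\le bN}\frac{j^{d-1}}{(d-1)!}\,\min_{1\le\ell\le j}F(\lambda_{j,\ell}).
$$
The right side tends to $\frac1{8^d(d-1)!}\int_a^bF(t^2+ih)\,t^{d-1}dt$. Let $a\to0$ and $b\to\infty$. ∎

**Corollary 4.** *Let $d\ge1$, $p>0$, $\Sigma=[0,\infty)$ and $V_N=i\mathbf 1_{\{|x|\le N\}}$. If $\Phi:[0,\infty)\to[0,\infty)$ is continuous and $\int_0^\infty\Phi=\infty$, then*
$$
\frac1{\|V_N\|_p^p}\sum_{\lambda\in\sigma_d(H_{V_N})}\frac{\operatorname{dist}(\lambda,\Sigma)^p}{|\lambda|^{d/2}}\ \Phi\!\left(\log\frac{|\lambda|}{\operatorname{dist}(\lambda,\Sigma)}\right)\ \xrightarrow[N\to\infty]{}\ \infty .
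$$

*Proof.* The norm $\|V_N\|_p^p$ is a constant times $N^d$. By Proposition 2 or 3, it suffices to show that
$$
\int_1^\infty\frac{t^{d-1}}{|t^2+i|^{d/2}}\,\Phi\big(\log|t^2+i|\big)\,dt=\infty .
$$
For $t\ge1$ the fraction is at least $2^{-d/4}/t$. The substitution $\xi=\log|t^2+i|$ satisfies $d\xi\le2\,dt/t$. So the integral is at least $2^{-1-d/4}\int_{\log\sqrt2}^\infty\Phi(\xi)\,d\xi=\infty$. ∎

The case $\Phi\equiv1$ is the negative answer to the question of [3] in every dimension, due to [1, 6]. For monotone weights see [5, 7], which also give rates. No monotonicity is needed here.
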